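\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\pr}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\PHI}{\boldsymbol{\Phi}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{A short proof of the limit law for the number of solutions\\ of random regular $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan and Wormald found the limiting distribution of the number of satisfying assignments of a random regular $k$-SAT formula, for large $k$ and degrees up to just below the satisfiability threshold.
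We give a short, self-contained proof of their theorem, with two constants corrected.
It needs neither small subgraph conditioning, nor the planted model, nor an asymptotically exact calculation of the moments of the number of solutions.

\hfill MSC: 60C05, 05C80.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In many random constraint satisfaction problems the fluctuations of the number of solutions are caused by the short cycles of the instance.
This is usually proved indirectly: one computes the variance precisely, computes the part of it that the cycles explain, and finds that the two agree.
Here we give a direct argument for random regular $k$-SAT.
We write the number of solutions as a sum over subgraphs.
The small subgraphs in this sum are unions of cycles, and a crude bound shows that the large ones are negligible.

Fix positive integers $d,k$ and let $n\to\infty$ through values for which $m=2dn/k$ is an integer.
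Take $d$ clones of each of the $2n$ literals on the variables $x_1,\ldots,x_n$, and take $m$ clauses with $k$ slots each.
A uniformly random matching of the clones to the slots defines the \emph{random regular $k$-SAT formula} $\PHI$.
We write $Z$ for its number of satisfying assignments.
For large $k$ the satisfiability threshold lies at clause density $2d/k=2^k\ln2-\frac k2\ln2-\frac12(1+\ln2)+\varepsilon_k$, where $\varepsilon_k\to0$~\cite{CP16}.
The following theorem of Coja-Oghlan and Wormald~\cite{CW} comes within an additive constant of this density.

\begin{theorem}\label{Thm_main}
There is a constant $k_0$ with the following property. Suppose that $k\geq k_0$ and
\begin{equation}\label{eqRange}
2d/k\leq r_*:=2^k\ln2-\tfrac k2\ln2-4 .
\end{equation}
Let $q$ be the root in $(0,1)$ of $2q=1-(1-q)^k$. For $l\geq1$ and $0\leq t\leq l$ put
\[
\lambda_{l,t}=\frac1{2l}\binom lt(k-1)^l(d-1)^{l-t}d^t,\qquad\delta_{l,t}=(-1)^t(2q-1)^l,
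\]
and let the $\Lambda_{l,t}$ be independent Poisson variables with means $\lambda_{l,t}$. Then
\[
W=\prod_{l\geq1}\prod_{t=0}^l(1+\delta_{l,t})^{\Lambda_{l,t}}\exp(-\lambda_{l,t}\delta_{l,t})
\]
converges almost surely to a positive limit, $\E[W]=1$, $\E[W^2]<\infty$, and
\begin{equation}\label{eqMain}
Z\cdot\frac{(4q(1-q))^{dn}\sqrt{1-(k-1)(1-2q)}}{2^n(2q)^m}\ \longrightarrow\ W\qquad\mbox{in distribution.}
\end{equation}
\end{theorem}

Since $W$ has no atom at zero, the theorem has the following consequence, also from~\cite{CW}.

\begin{corollary}
Under the assumptions of Theorem~\ref{Thm_main}, $\PHI$ is satisfiable with probability tending to one.
\end{corollary}

The hypotheses above are exactly those of \cite[Theorem~1.1]{CW}.
However, two constants in the arXiv version of that theorem, which is the version we refer to, need correcting.
\begin{itemize}
\item There $\lambda_{l,t}$ carries an extra factor $2^{-l}$. The number of sign patterns of a cycle that correspond to $(l,t)$ is $2^l\binom lt$, and summing the intensities $\lambda_s$ of~\cite{CW} over these patterns gives the value above.
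\item There the square root in \eqref{eqMain} is replaced by $\sqrt{2-2q}$. This stems from \cite[Claim~3.5]{CW}, where the variance of a $\mathrm{Bin}(k,q)$ variable conditioned to be positive should be $\frac k4(1-(k-1)(1-2q))$.
\end{itemize}
Both changes are necessary.
By Theorem~\ref{Thm_main} the printed normalisation leads to a limit of mean greater than one, whereas the printed product has mean one.
Moreover, the printed intensities give a different value of $\E[W^2]/\E[W]^2$ (see Lemma~\ref{Lem_limit}).
We claim no priority for these corrections.

\subsection*{Related work}
Rathi, Aurell, Rasmussen and Skoglund~\cite{Rathi} applied the second moment method to regular $k$-SAT, and Coja-Oghlan and Panagiotou~\cite{CP16} located the threshold.
The only earlier proof of Theorem~\ref{Thm_main} that we know is the one in~\cite{CW}.
It splits $Z$ into polynomially many parts and applies the small subgraph conditioning method of Robinson and Wormald~\cite{RW} and Janson~\cite{Janson} to all of them at once.
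This requires the cycle counts in a planted model and the exact asymptotics of two moments.
These are obtained from local limit theorems, a central limit theorem for random permutations, and a Laplace analysis with implicitly defined parameters.
None of these steps occurs below.
We do retain the Poisson limit for the cycles of $\PHI$ itself, and the device, used in~\cite{CP13,CW}, of viewing the truth values in the slots as independent variables conditioned on their counts.

The ideas that we use instead also have a history.
Our clause weight is that of Achlioptas and Peres~\cite{AP}, and the resulting sum over subgraphs is an instance of the loop series of Chertkov and Chernyak~\cite{CC}.
Aizenman, Lebowitz and Ruelle~\cite{ALR} obtained the limit law of the Sherrington--Kirkpatrick partition function by truncating such a sum in $L^2$.
They could use the orthogonality of its terms, which fails here because the signs at each variable are exactly balanced.
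Our substitute is a second moment bound at complex arguments.
Combining such a bound with the convergence of Taylor coefficients is the method of Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada~\cite{BCG} for characteristic polynomials; Poisson limits arise in this way in~\cite{Coste,CLZ}.
Recently Chen, Wang and Zhang~\cite{CWZ} and Bencs, Huang, Lee, Liu and Regts~\cite{BHLLR} used complex second moments to prove zero-freeness for spin systems on random regular graphs.
Those two papers build on small subgraph conditioning, whereas our aim is to avoid it.

\subsection*{Notation and preliminaries}
From now on $k$ is large and \eqref{eqRange} holds; in particular $m\leq2^kn$.
True and false are written $1$ and $-1$, and $\one$ is the all-ones vector.
The symbols $O,o,\Omega,\Theta,\sim$ refer to $n\to\infty$ with $d,k$ fixed, and are uniform in the truth assignments involved.
By $\tO(a)$ we mean a quantity of modulus at most $k^Ca$ for an absolute constant $C$.

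We work with $\theta=1-2q$.
The function $s\mapsto1-(1-s)^k-2s$ is strictly concave, vanishes at $0$, is positive at $\frac12-2^{-k}$ and is negative at $\frac12$.
Hence $q$ is unique and $0<\theta<2^{1-k}$.
The equation for $q$ becomes the first relation below, and substituting it into itself gives the second:
\begin{equation}\label{eqTheta}
(1+\theta)^k=2^k\theta,\qquad\theta=2^{-k}+k4^{-k}+\tO(8^{-k}).
\end{equation}

\section{Overview}\label{Sec_overview}

\noindent
For an assignment $\sigma\in\{\pm1\}^n$ let $\sigma[i]\in\{\pm1\}^k$ list the truth values of the literals in clause $i$.
Exactly $dn$ of the $km$ entries of $\sigma[1],\ldots,\sigma[m]$ equal $1$, whatever $\sigma$ is.
We may therefore reweight true and false literals at no cost.
For $\xi\in\{\pm1\}^k$ define
\begin{equation}\label{eqPsi}
\psi(\xi)=\frac1{1-\theta}\bigg[\prod_{j=1}^k(1-\theta\xi_j)-\theta\prod_{j=1}^k(1-\xi_j)\bigg],\qquad f=\psi-1.
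\end{equation}
By \eqref{eqTheta} we have $\psi(-\one)=0$, and for every other $\xi$ the second product vanishes.
Thus $\psi\geq0$ and
\begin{equation}\label{eqWeight}
\prod_{i=1}^m\psi(\sigma[i])=c^m\,\one\{\sigma\mbox{ satisfies }\PHI\},\qquad\mbox{where }c=\frac{(1-\theta^2)^{k/2}}{1-\theta}.
\end{equation}
Multiplying out \eqref{eqPsi} shows that $f$ has no constant or linear terms. With $\xi_S=\prod_{j\in S}\xi_j$,
\begin{equation}\label{eqFourier}
f(\xi)=\sum_{S\subset[k],\,|S|\geq2}f_S\,\xi_S,\qquad f_S=(-1)^{|S|}\,\frac{\theta^{|S|}-\theta}{1-\theta}.
\end{equation}
Note that $f_S=-\theta$ if $|S|=2$ and that $|f_S|\leq2\theta$ for all $S$.
Moreover, $f(-\one)=-1$, and all other values of $f$ are $\tO(2^{-k})$. Hence
\begin{equation}\label{eqNorms}
|f|\leq1,\qquad2^{-k}\sum_\xi|f(\xi)|=\tO(2^{-k}).
\end{equation}

Our main object is the random polynomial
\[
Y(z)=2^{-n}\sum_\sigma P_\sigma(z),\qquad\mbox{where }P_\sigma(z)=\prod_{i=1}^m\big(1+zf(\sigma[i])\big).
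\]
By \eqref{eqWeight},
\begin{equation}\label{eqY1}
Y(1)=2^{-n}c^mZ=Z\cdot\frac{(4q(1-q))^{dn}}{2^n(2q)^m}.
\end{equation}
We compare $Y$ with the formal power series
\[
V(z)=\prod_{l\geq1}\prod_{t=0}^l(1+\delta_{l,t}z^l)^{\Lambda_{l,t}}.
\]
For a power series $F$ let $T_\ell F$ be the sum of its coefficients of $z^0,\ldots,z^\ell$.
In Section~\ref{Sec_cycles} we identify the low coefficients of $Y$.

\begin{proposition}\label{Prop_low}
For each fixed $\ell$, $T_\ell Y$ converges in distribution to $T_\ell V$ as $n\to\infty$.
\end{proposition}

In Section~\ref{Sec_sm} we bound the contribution of the remaining coefficients.

\begin{proposition}\label{Prop_high}
There is $K=K(d,k)$ such that $\limsup_{n\to\infty}\E[(Y(1)-T_\ell Y)^2]\leq K4^{-\ell}$ for all $\ell$.
\end{proposition}

To deduce the theorem we only have to sum the series $V$.
Put $\kappa=(k-1)(2d-1)\theta^2=\tO(2^{-k})$.

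\begin{lemma}\label{Lem_limit}
Almost surely the product $W$ converges to a positive limit and $T_\ell V\to W/\sqrt{1-(k-1)\theta}$ as $\ell\to\infty$.
Furthermore, $\E[W]=1$ and $\E[W^2]=(1-\kappa)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $D_l=\sum_t\delta_{l,t}\Lambda_{l,t}$ and $Q_l=\sum_t\delta_{l,t}^2\Lambda_{l,t}$. The binomial theorem gives
\[
\E[D_l]=\frac{((k-1)\theta)^l}{2l},\qquad\Var(D_l)=\E[Q_l]=\frac{\kappa^l}{2l}.
\]
For complex $|z|\leq2$ we have $|\delta_{l,t}z^l|\leq\frac12$, and so
\[
\Big|\sum_t\Lambda_{l,t}\ln(1+\delta_{l,t}z^l)\Big|\leq2^l|D_l|+4^lQ_l .
\]
The right side has mean at most $(2(k-1)\theta)^l+(4\kappa)^{l/2}+(4\kappa)^l$, which is summable.
Thus almost surely the product $V(z)$ converges uniformly on $|z|\leq2$ and has no zeros there.
Its Taylor series then converges at $z=1$, that is, $T_\ell V\to V(1)>0$.
Since $\sum_l\E[D_l]=-\frac12\ln(1-(k-1)\theta)$, we have $W=V(1)\sqrt{1-(k-1)\theta}$.

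The factors of $W$ are independent, with mean $1$ and second moment $\exp(\lambda_{l,t}\delta_{l,t}^2)$.
So the partial products form a martingale whose second moments increase to $\exp(\sum_l\kappa^l/(2l))=(1-\kappa)^{-1/2}$.
This martingale converges in $L^2$, which gives both moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Let $h$ be bounded and $1$-Lipschitz. By Propositions~\ref{Prop_low} and~\ref{Prop_high}, for every $\ell$,
\[
\limsup_{n\to\infty}\big|\E h(Y(1))-\E h(T_\ell V)\big|\leq\sqrt K\,2^{-\ell}.
\]
Letting $\ell\to\infty$ and using Lemma~\ref{Lem_limit}, we find that $Y(1)$ converges in distribution to $W/\sqrt{1-(k-1)\theta}$.
By \eqref{eqY1} this is \eqref{eqMain}.
\end{proof}

\section{Counting cycles}\label{Sec_cycles}

\noindent
Let $G$ be the factor graph of $\PHI$.
This bipartite multigraph has one edge $e$ for each slot, joining the clause to the variable that occupies the slot, and $\sign(e)$ is the sign of that literal.
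A cycle has \emph{type} $(l,t)$ if it passes through $l$ clauses and $l$ variables, and its two edges have opposite signs at exactly $t$ of these variables.
A pair of parallel edges is a cycle with $l=1$.
Let $C_{l,t}$ be the number of cycles of type $(l,t)$.
The following is standard.

\begin{lemma}\label{Lem_cycles}
Fix $\ell$. With probability $1-o(1)$ no subgraph of $G$ with at most $k\ell$ edges has more edges than vertices.
Moreover, $(C_{l,t})_{t\leq l\leq\ell}$ converges in distribution to $(\Lambda_{l,t})_{t\leq l\leq\ell}$.
\end{lemma}

\begin{proof}
For fixed $b$, any $b$ disjoint slot--clone pairs are all matched with probability $\sim(2dn)^{-b}$.
So the expected number of subgraphs with $a$ vertices and $b$ edges is $O(n^{a-b})$, which proves the first claim.

To specify a cycle of type $(l,t)$ with a starting clause and a direction, choose a sequence of $l$ clauses with an ordered pair of slots in each, a sequence of $l$ variables, the $t$ positions with opposite signs, and an ordered pair of clones of each variable.
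There are $2d^2$ such pairs with opposite signs and $2d(d-1)$ with equal signs.
Since $km=2dn$,
\[
\E[C_{l,t}]\to\lim_{n\to\infty}\frac1{2l}\,(mk(k-1))^l\,n^l\binom lt(2d^2)^t(2d(d-1))^{l-t}(2dn)^{-2l}=\lambda_{l,t}.
\]
A joint factorial moment of the $C_{l,t}$ is the expected number of tuples of distinct cycles of given types.
By the same count, the contribution of vertex-disjoint tuples tends to the corresponding product of the $\lambda_{l,t}$.
In any other tuple the union of the cycles has more edges than vertices, so these tuples contribute $O(1/n)$.
Finally, if the joint factorial moments of finitely many counting variables converge to those of independent Poisson variables, then so does their joint law \cite[Theorem~1.23]{Bollobas}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_low}]
Insert \eqref{eqFourier} into $P_\sigma(z)$ and multiply out.
There is one term for each set $H$ of edges of $G$ in which no clause has degree one.
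If $H_i\subset[k]$ is the set of slots of clause $i$ used by $H$, this term is
\[
\prod_{i:H_i\neq\emptyset}zf_{H_i}\cdot\prod_{e\in H}\sign(e)\cdot\prod_x\sigma(x)^{\deg_H(x)}.
\]
Averaging over $\sigma$ replaces the last product by $1$ if all variables have even degree in $H$, and by $0$ otherwise.
Hence every nonempty $H$ that contributes to $Y$ forms a subgraph of minimum degree at least two.
If it contributes to $T_\ell Y$, it has at most $\ell$ clauses and thus at most $k\ell$ edges.

Assume that the event in Lemma~\ref{Lem_cycles} occurs.
Then such an $H$ is $2$-regular, that is, a union of vertex-disjoint cycles.
Conversely, any distinct cycles whose numbers of clauses add up to at most $\ell$ are vertex-disjoint, so their union is such an $H$.
A cycle of type $(l,t)$ contributes the factor $(-\theta z)^l(-1)^t=\delta_{l,t}z^l$.
Therefore
\[
Y(z)\equiv\prod_{l=1}^\ell\prod_{t=0}^l(1+\delta_{l,t}z^l)^{C_{l,t}}\pmod{z^{\ell+1}}.
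\]
So with probability $1-o(1)$, $T_\ell Y$ is the same function of $(C_{l,t})_{t\leq l\leq\ell}$ as $T_\ell V$ is of $(\Lambda_{l,t})_{t\leq l\leq\ell}$.
The second part of Lemma~\ref{Lem_cycles} completes the proof.
\end{proof}

\section{The second moment}\label{Sec_sm}

\subsection{Outline}
Fix two assignments $\sigma,\tau$ with \emph{overlap} $\rho=\frac1n\sum_x\sigma(x)\tau(x)$.
Let $\xi,\eta\in\{\pm1\}^k$ be random vectors such that the pairs $(\xi_j,\eta_j)$ are independent and
\[
\pr[(\xi_j,\eta_j)=(a,b)]=p_{ab}:=(1+ab\rho)/4 .
\]
Each of $\xi,\eta$ is uniform, so $\E[\psi(\xi)]=1$.
Take $m$ independent copies $(\xi^i,\eta^i)$ of $(\xi,\eta)$, and let $N_{ab}$ count the $(i,j)$ with $(\xi^i_j,\eta^i_j)=(a,b)$.
Let $\cB$ be the event that $N_{ab}=kmp_{ab}$ for all $a,b$.

\begin{fact}\label{Fact_cond}
The array $(\sigma[i],\tau[i])_{i\in[m]}$ is distributed as $(\xi^i,\eta^i)_{i\in[m]}$ given $\cB$, and $\pr[\cB]=\Omega(n^{-3/2})$.
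\end{fact}

\begin{proof}
Exactly $2dnp_{ab}=kmp_{ab}$ clones take the values $(a,b)$ under $(\sigma,\tau)$.
So both distributions are uniform on the arrays with these counts.
Stirling's formula, in the form $j!=\Theta(\sqrt{j+1}\,(j/\mathrm e)^j)$ for all $j\geq0$, shows that the multinomial probability $\pr[\cB]$ is of order $\sqrt{km+1}\prod_{a,b}(kmp_{ab}+1)^{-1/2}=\Omega(n^{-3/2})$.
\end{proof}

We need two upper bounds.
The first concerns small overlaps, and the value of its constant is irrelevant.

\begin{lemma}\label{Lem_small}
There is $K'=K'(d,k)$ such that $|\E[P_\sigma(z)P_\tau(z')]|\leq K'\exp(n\rho^2/4)$ whenever $|\rho|\leq\frac12$ and $z,z'$ are complex numbers of modulus $2$.
\end{lemma}

The second concerns large overlaps and involves only the point $z=1$.

\begin{lemma}\label{Lem_large}
We have $4^{-n}\sum_{\sigma,\tau:|\rho|>1/2}\E[P_\sigma(1)P_\tau(1)]=o(1)$.
\end{lemma}

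\begin{proof}[Proof of Proposition~\ref{Prop_high}]
Let $R_\sigma=P_\sigma(1)-T_\ell P_\sigma$, so that
\begin{equation}\label{eqPairs}
\E[(Y(1)-T_\ell Y)^2]=4^{-n}\sum_{\sigma,\tau}\E[R_\sigma R_\tau].
\end{equation}
By the Chernoff bound, the fraction of pairs $(\sigma,\tau)$ with $|\rho|>s$ is at most $2\exp(-ns^2/2)$.
In particular, the average of $\exp(n\rho^2/4)$ over all pairs is at most $1+\int_1^\infty2y^{-2}\,dy=3$.

Suppose that $|\rho|\leq\frac12$.
By Lemma~\ref{Lem_small} and Cauchy's estimate, the coefficient of $z^jz'^{j'}$ in the polynomial $\E[P_\sigma(z)P_\tau(z')]$ has modulus at most $2^{-j-j'}K'\exp(n\rho^2/4)$.
Summing over $j,j'>\ell$ gives
\[
|\E[R_\sigma R_\tau]|\leq4^{-\ell}K'\exp(n\rho^2/4).
\]
Hence these pairs contribute at most $3K'4^{-\ell}$ to \eqref{eqPairs}.

Now suppose that $|\rho|>\frac12$.
Since $|f|\leq1$, we always have $|T_\ell P_\sigma|\leq(m+1)^\ell$.
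Further, $P_\sigma(1)\geq0$, and Fact~\ref{Fact_cond} gives $\E[P_\sigma(1)]\leq\E[\psi(\xi)]^m/\pr[\cB]=O(n^{3/2})$.
Thus, for fixed $\ell$,
\[
\E|R_\sigma R_\tau|\leq\E[P_\sigma(1)P_\tau(1)]+O(n^{2\ell+3/2}).
\]
These pairs make up a fraction of at most $2\exp(-n/8)$, so by Lemma~\ref{Lem_large} they contribute $o(1)$ to \eqref{eqPairs}.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem_small}}
Set $u_{11}=0$ and let $u=(u_{1,-1},u_{-1,1},u_{-1,-1})$ range over $[-\pi,\pi]^3$, with Euclidean norm $\|u\|$. Define
\[
U=\sum_{j=1}^ku_{\xi_j\eta_j},\qquad F=zf(\xi)+z'f(\eta)+zz'f(\xi)f(\eta),\qquad g(u)=\E[(1+F)\mathrm e^{\ii U}].
\]
Three of the counts $N_{ab}$ determine the fourth, so the indicator of $\cB$ equals $(2\pi)^{-3}\int\exp(\ii\sum_{a,b}u_{ab}(N_{ab}-kmp_{ab}))\,du$.
Therefore Fact~\ref{Fact_cond} and the independence of the $m$ copies yield
\begin{equation}\label{eqInversion}
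|\E[P_\sigma(z)P_\tau(z')]|\leq O(n^{3/2})\int_{[-\pi,\pi]^3}|g(u)|^m\,du .
\end{equation}
Since $|\mathrm e^{\ii U}-1-\ii U|\leq U^2/2\leq k^2\|u\|^2$, we have
\begin{equation}\label{eqTaylor}
|g(u)|\leq|\E[\mathrm e^{\ii U}]|+|\E[F]|+|\E[FU]|+k^2\|u\|^2\E|F| .
\end{equation}
By \eqref{eqNorms}, $\E|F|\leq8\E|f(\xi)|=\tO(2^{-k})$.
For the first term, use $p_{ab}\geq\frac18$ and $1-\cos s\geq2s^2/\pi^2$ on $[-\pi,\pi]$.
Keeping only the summands below in which one of $(a,b),(a',b')$ equals $(1,1)$, we get
\[
|\E[\mathrm e^{\ii U}]|\leq|\E[\exp(\ii u_{\xi_1\eta_1})]|^2
=1-\sum_{a,b,a',b'}p_{ab}p_{a'b'}\big(1-\cos(u_{ab}-u_{a'b'})\big)\leq1-\frac{\|u\|^2}{160}.
\]

The two middle terms of \eqref{eqTaylor} are small because every monomial of $f$ has degree at least two.
Indeed, this implies that $f(\xi)$ and $f(\eta)$ have mean zero even given one pair $(\xi_j,\eta_j)$, so only the last summand of $F$ matters.
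For $S,S'\subset[k]$,
\[
\E[\xi_S\eta_{S'}]=\rho^{|S|}\one\{S=S'\},\qquad
\big|\E[\xi_S\eta_{S'}\mid\xi_j,\eta_j]\big|=|\rho|^{|S\setminus\{j\}|}\one\{S\setminus\{j\}=S'\setminus\{j\}\}.
\]
Since $|f_S|\leq2\theta$ and $|zz'|=4$, it follows from \eqref{eqFourier} that
\[
|\E[F]|\leq16\theta^2\sum_{|S|\geq2}|\rho|^{|S|},\qquad\big|\E[F\mid\xi_j,\eta_j]\big|\leq64\theta^2\sum_{|S|\geq1}|\rho|^{|S|}.
\]
As $|\rho|\leq\frac12$, we have $\sum_{|S|\geq h}|\rho|^{|S|}\leq|2\rho|^h\sum_S2^{-|S|}=|2\rho|^h(3/2)^k$.
Writing $\E[FU]=\sum_j\E[u_{\xi_j\eta_j}\E[F\mid\xi_j,\eta_j]]$, we conclude that
\[
|\E[F]|+|\E[FU]|\leq\tO((3/8)^k)\,(\rho^2+|\rho|\|u\|)\leq\tO((3/8)^k)\,(\rho^2+\|u\|^2).
\]
For large $k$, \eqref{eqTaylor} therefore gives $|g(u)|\leq1-\|u\|^2/200+2^{-k}\rho^2/4$.
Since $m\leq2^kn$,
\[
\int|g(u)|^m\,du\leq\exp(n\rho^2/4)\int_{\mathbb R^3}\exp(-m\|u\|^2/200)\,du=O(n^{-3/2})\exp(n\rho^2/4).
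\]
Together with \eqref{eqInversion} this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{Lem_large}}
Let $x=(1-\rho)/2\in[0,\frac14)\cup(\frac34,1]$ be the fraction of variables on which $\sigma$ and $\tau$ differ, and put $y(x)=1-(1-x)^k\geq x$.
Given $\eta=-\one$, the $\xi_j$ are independent with mean $-\rho$.
Hence \eqref{eqPsi} gives
\[
(1-\theta)\E[\psi(\xi)\one\{\eta=-\one\}]=2^{-k}(1+\theta\rho)^k-\theta(1-x)^k.
\]
Since $1+\theta\rho\geq(1+\theta)(1-2\theta x)$, \eqref{eqTheta} shows that $2^{-k}(1+\theta\rho)^k\geq\theta(1-2k\theta x)$.
Consequently,
\[
\E[\psi(\xi)\one\{\eta=-\one\}]\geq\theta(y(x)-2k\theta x)\geq\theta(1-2k\theta)y(x).
\]
Now apply \eqref{eqWeight} to $P_\tau(1)$, and drop the conditioning on $\cB$ by means of Fact~\ref{Fact_cond}:
\[
\E[P_\sigma(1)P_\tau(1)]\leq O(n^{3/2})\,c^m\E[\psi(\xi)\one\{\eta\neq-\one\}]^m
\leq O(n^{3/2})\exp\big(m(\ln c-\theta(1-2k\theta)y(x))\big).
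\]
The fraction of pairs with a given $x$ is $2^{-n}\binom n{xn}\leq\exp(n(\mathcal H(x)-\ln2))$, where $\mathcal H(x)=-x\ln x-(1-x)\ln(1-x)$.
As $x$ takes at most $n+1$ values, it suffices to prove that
\[
\phi_r(x):=\mathcal H(x)-\ln2+r\big(\ln c-\theta(1-2k\theta)y(x)\big)\leq-2^{-k}
\]
for $r=m/n$.
This expression is affine in $r$, and $\phi_0(x)\leq\mathcal H(\frac14)-\ln2<-2^{-k}$.
So by \eqref{eqRange} we may assume that $r=r_*$.
From \eqref{eqTheta} we obtain
\begin{align*}
\ln c&=\theta-\tfrac{k-1}2\theta^2+\tO(8^{-k})=2^{-k}+\tfrac{k+1}24^{-k}+\tO(8^{-k}),\\
r_*\ln c&=\ln2-(4-\tfrac12\ln2)2^{-k}+\tO(4^{-k})\leq\ln2-3\cdot2^{-k},\\
\beta&:=r_*\theta(1-2k\theta)=\ln2+\tO(2^{-k}).
\end{align*}
It remains to check that $\mathcal H(x)-\beta y(x)\leq2^{1-k}$. We use $\mathcal H(x)\leq x\ln(\mathrm e/x)$; the case $x=0$ is trivial.
\begin{description}
\item[Case 1: $0<x\leq k^{-2}$]
Here $y(x)\geq kx-k^2x^2/2\geq(k-\frac12)x$, so $\beta y(x)\geq(k-1)x\ln2$.
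Thus $\mathcal H(x)-\beta y(x)\leq x\ln(\mathrm e2^{1-k}/x)$, which has maximum $2^{1-k}$, attained at $x=2^{1-k}$.
\item[Case 2: $k^{-2}<x\leq k^{-1/2}$]
Since $y$ is concave and $y(0)=0$, we have $y(x)\geq x\sqrt k\,y(k^{-1/2})\geq x\sqrt k/2$.
Thus $\mathcal H(x)\leq x(1+2\ln k)<\beta y(x)$.
\item[Case 3: $x>k^{-1/2}$]
Here $\beta y(x)\geq\beta(1-\mathrm e^{-\sqrt k})$, which tends to $\ln2$ as $k\to\infty$, while $\mathcal H(x)\leq\mathcal H(\frac14)<\ln2$.
\end{description}
This proves the lemma, and with it Theorem~\ref{Thm_main}.\qed

\begin{thebibliography}{99}

\bibitem{AP}
D.~Achlioptas, Y.~Peres:
The threshold for random $k$-SAT is $2^k\ln2-O(k)$.
Journal of the AMS {\bf17} (2004) 947--973.

\bibitem{ALR}
M.~Aizenman, J.~L.~Lebowitz, D.~Ruelle:
Some rigorous results on the Sherrington--Kirkpatrick spin glass model.
Communications in Mathematical Physics {\bf112} (1987) 3--20.

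\bibitem{BHLLR}
F.~Bencs, B.~Huang, D.~Z.~Lee, K.~Liu, G.~Regts:
On zeros and algorithms for disordered systems II: the antiferromagnetic Ising model up to Kesten--Stigum.
arXiv:2610.40598 (2026).

\bibitem{Bollobas}
B.~Bollob\'as:
Random graphs. 2nd edition, Cambridge University Press (2001).

\bibitem{BCG}
C.~Bordenave, D.~Chafa\"\i, D.~Garc\'\i a-Zelada:
Convergence of the spectral radius of a random matrix through its characteristic polynomial.
arXiv:2012.05602 (2020).

\bibitem{CWZ}
Z.~Chen, C.~Wang, X.~Zhang:
Zero-freeness for random regular graphs up to the replica symmetry breaking threshold.
arXiv:2610.40510 (2026).

\bibitem{CC}
M.~Chertkov, V.~Y.~Chernyak:
Loop series for discrete statistical models on graphs.
Journal of Statistical Mechanics (2006) P06009.

\bibitem{CP13}
A.~Coja-Oghlan, K.~Panagiotou:
Going after the $k$-SAT threshold.
Proc.\ 45th STOC (2013) 705--714.

\bibitem{CP16}
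A.~Coja-Oghlan, K.~Panagiotou:
The asymptotic $k$-SAT threshold.
Advances in Mathematics {\bf288} (2016) 985--1068.

\bibitem{CW}
A.~Coja-Oghlan, N.~Wormald:
The number of satisfying assignments of random regular $k$-SAT formulas.
arXiv:1611.03236 (2016).

\bibitem{Coste}
S.~Coste:
Sparse matrices: convergence of the characteristic polynomial seen from infinity.
arXiv:2106.00593 (2021).

\bibitem{CLZ}
S.~Coste, G.~Lambert, Y.~Zhu:
The characteristic polynomial of sums of random permutations and regular digraphs.
arXiv:2204.00524 (2022).

\bibitem{Janson}
S.~Janson:
Random regular graphs: asymptotic distributions and contiguity.
Combinatorics, Probability and Computing {\bf4} (1995) 369--405.

\bibitem{Rathi}
V.~Rathi, E.~Aurell, L.~Rasmussen, M.~Skoglund:
Bounds on threshold of regular random $k$-SAT.
arXiv:1002.1290 (2010).

\bibitem{RW}
R.~W.~Robinson, N.~C.~Wormald:
Almost all cubic graphs are Hamiltonian.
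Random Structures and Algorithms {\bf3} (1992) 117--125.

\end{thebibliography}

\end{document}
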